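\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{A robust hydrodynamic model of computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fluid flows are known to be capable of universal computation, but the existing constructions rely on unbounded precision. We show that the three-dimensional Navier--Stokes equations in an infinite duct with free-slip walls, driven by a force that is periodic in time and along the duct, can simulate any one-dimensional cellular automaton in real time. The simulation persists forever under arbitrary uniformly small perturbations of the initial velocity, the force and the viscosity. The data are stored in the velocity field, and the force does not depend on them. We also treat random kicks that are large enough to alter the data. Finally, we determine the computational capacity of the model: in polynomial time it decides exactly $P/poly$ with advice, and exactly $P$ without it.
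\end{abstract}

\maketitle

\section{Introduction}

Moore \cite{Mo} asked whether a fluid can compute, and Tao \cite{Tao} proposed building noise-tolerant logic gates out of fluid as a step towards blow-up for the Navier--Stokes equations. Several Turing complete flows have since been found. There are stationary and time-dependent Euler flows for adapted metrics \cite{CMPP,CMP1}, Beltrami fields in Euclidean space \cite{CMP2}, and stationary Navier--Stokes flows for adapted metrics \cite{DGMP}. On the flat torus there are forces, built from a machine and its input, under which a marked particle detects halting \cite{OA1,OA2}. Cardona \cite{Ca} showed that stationary Euler flows for adapted metrics simulate polynomial-time machines with polynomial advice, which define the class $P/poly$. He asked for upper bounds on their capacity, and whether time-dependent or viscous flows can compute with advice.

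To our knowledge, none of these constructions tolerates errors of a fixed size. The tape is stored at finer and finer scales or, as in \cite{CMP2}, the admissible error decays at infinity. In a compact phase space such a loss is to be expected, since noise leaves only a finite amount of memory \cite{BGH,BSR}. The basic question is therefore whether a fluid can be a \emph{digital} computer, one that removes its errors as it runs and works forever at a fixed precision.\\

In this work we show that it can. We consider the Navier--Stokes equations
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t u+\dive(u\otimes u)+\nabla p=\nu\Delta u+f,\\
\dive u=0,
\end{cases}
\end{equation}
in the Euclidean duct $\Omega=\R\times(0,\pi)^2$, with coordinates $\bx=(x,y,z)$. The walls are impermeable and stress-free (free slip), and the net flux along the duct is zero. We write $\|\cdot\|$ for the supremum norm. The space $\X$ of velocity fields is described in Section \ref{ss:NS}.

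\begin{theorem}\label{thm:main}
Let $\nu>0$, and let $\Gamma$ be a one-dimensional cellular automaton with alphabet $\Sigma=\{0,\dots,q-1\}$. There exist constants $\Theta,L,\delta>0$, a force $f$ that is a trigonometric polynomial with period $\Theta$ in $t$ and period $L$ in $x$, and a smooth nonzero field $\psi\in\X$ supported in $\{|x|\le L/4\}$, with the following property. For $s\in\Sigma^{\Z}$ put
\[
u_s=\sum_{j\in\Z}s_j\,\psi(x-jL,y,z).
\]
Suppose that $u_0\in\X$, a viscosity $\nu'$ and a measurable force $f'$ satisfy
\[
\|u_0-u_s\|\le\tfrac1{10}\|\psi\|,\qquad |\nu'-\nu|+\sup_{t\ge0}\|f'(t)-f(t)\|\le\delta .
\]
Then the solution of \eqref{eq:NS} with initial datum $u_0$, viscosity $\nu'$ and force $f'$ is global and bounded, and
\[
\|u(n\Theta)-u_{\Gamma^n(s)}\|\le\tfrac1{20}\|\psi\|\qquad\text{for every } n\ge1.
\]
\end{theorem}

The perturbations need not be periodic, and need not decay in space or time. Taking for $\Gamma$ a universal Turing machine, we obtain one force under which the fluid runs every program, with the program written in a compactly supported initial velocity. The force serves as a clock and a power supply. It is the same for all inputs, and the logic is carried out by the nonlinearity of \eqref{eq:NS}.

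We prove more generally that every continuous nearest-neighbor map of a lattice is approximated by a period map of \eqref{eq:NS} (Theorem \ref{thm:local}). There are three steps. First, four small-scale traveling waves are made to amplify one large-scale flow pattern and to damp a second one, or the other way round. This is an instance of the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}. Next we amplify the first pattern and then reverse the amplifier. The linear response dies out, and what survives in the second pattern is a cubic function of the amplitude of the first. Finally, these cubic maps are composed into a network.

Oscillating forces are a standard tool in the control of fluids \cite{AS}, and our second step is a derivation of an amplitude equation in the spirit of \cite{NW}. Omohundro \cite{Om} designed artificial PDEs that simulate cellular automata. Mielke and Zelik \cite{MZ} embedded lattice dynamics in space-time periodic perturbations of the Swift--Hohenberg equation by using weakly interacting pulses.\\

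We then study what this fluid computer can do. Under random kicks that can change any symbol at any step, it behaves as a noisy cellular automaton to which G\'acs's theory of fault tolerance applies (Theorem \ref{thm:noise}). We also prove a converse to Theorem \ref{thm:main}: every robust computation by a periodically driven flow in $\Omega$ is reproduced by a cellular automaton. This gives the exact capacity of the model.

\begin{theorem}\label{thm:cap}
For every $\nu>0$, the languages decided robustly in polynomial time by the equations \eqref{eq:NS}, in the sense of Definition \ref{def:decide}, are exactly those in $P/poly$. A single force suffices for all of them. The languages decided without advice are exactly those in $P$.
\end{theorem}

\textbf{Organization of the paper.} Section \ref{s:prelim} fixes the setting. In Section \ref{s:amp} we construct the amplifier, and in Section \ref{s:net} we use it to compute with slowly varying amplitudes. Section \ref{s:comp} contains the proofs of the main theorems and a discussion of the limits of the model.

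\section{Cellular automata and viscous flows}\label{s:prelim}

\subsection{Cellular automata}
A cellular automaton is a map $\Gamma:\Sigma^\Z\to\Sigma^\Z$ of the form $\Gamma(s)_j=\Gamma_0(s_{j-1},s_j,s_{j+1})$, where $\Sigma$ is finite. Rules with a larger range reduce to this case by grouping cells. A Turing machine is simulated step by step by a cellular automaton in which one cell carries the state of the head. We use $0$ as the blank symbol.

\subsection{The equations in a duct}\label{ss:NS}
Rescaling time and velocity, we assume that $\nu=1$. We extend all fields to $\R^3$ by reflection across the walls. Call a vector or tensor field \emph{equivariant} if it is $2\pi$-periodic in $y$ and $z$, and is preserved by the reflections $y\mapsto-y$ and $z\mapsto-z$. Smooth equivariant velocity fields satisfy the free-slip condition. Let $\langle\cdot\rangle$ be the mean over $(y,z)\in(\R/2\pi\Z)^2$. The space $\X$ consists of the bounded, continuous, equivariant, divergence-free fields with $\langle u\rangle=0$. Such fields contain only the Fourier modes $e^{iK\cdot\bx}$ with $K=(\xi,m,n)$, $\xi\in\R$ and $(m,n)\in\Z^2\setminus\{0\}$.

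Let $\PP$ be the Leray projector. Its symbol $P_K$ is the orthogonal projection onto $K^\perp$. The operator $e^{t\Delta}\PP\dive$ maps bounded equivariant tensors into $\X$. Its kernel has the form $t^{-2}k(\bx/\sqrt t)$, with $|\nabla^ik|\le C_i(1+|\bx|)^{-4-i}$. Writing $[\,\cdot\,]$ for the H\"older seminorm of exponent $1/2$, we thus have
\begin{equation}\label{eq:oseen}
\|e^{t\Delta}\PP\dive F\|\le Ct^{-1/2}\|F\|,\qquad [e^{t\Delta}\PP\dive F]\le Ct^{-3/4}\|F\|.
\end{equation}
If $f$ is bounded and equivariant, then $\langle f\rangle$ is a gradient. Moreover $f-\langle f\rangle=\dive F$ with $F=\nabla\Delta^{-1}(f-\langle f\rangle)$, and $\|F\|\le C\|f\|$. By a solution of \eqref{eq:NS} we mean a locally in time bounded, $\X$-valued solution of
\[
u=e^{t\Delta}u_0+\K(F-u\otimes u),\qquad \K F(t):=\int_0^te^{(t-s)\Delta}\PP\dive F(s)\,ds.
\]
We use the standard consequences of \eqref{eq:oseen}, see \cite{GIM}. Solutions exist locally, are unique, and continue as long as they are bounded. For a smooth periodic force, a bound on $u$ gives bounds on all its derivatives away from the initial time. If a family of solutions is uniformly bounded on $[0,\Theta]$, then perturbing the force and the viscosity by a small $\delta$ changes these solutions by $O(\delta)$ on $[0,\Theta]$, uniformly in the family.

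\section{Amplification by small-scale waves}\label{s:amp}

\subsection{The averaged equation}
For $v\in\R^3$ define
\[
\mathcal Tv=\begin{pmatrix}0&-v_2&v_3\\-v_2&v_1&0\\v_3&0&-v_1\end{pmatrix},
\]
and for a vector field $v$ put
\[
\D v=\dive\mathcal Tv=(\partial_zv_3-\partial_yv_2,\ \partial_yv_1-\partial_xv_2,\ \partial_xv_3-\partial_zv_1).
\]
A \emph{control} on a compact time interval is a pair $(c,H)$ that vanishes near the endpoints and has the following form. The function $c$ equals $\alpha_+^2-\alpha_-^2$, where $\alpha_\pm(t)$ are smooth with disjoint supports. The tensor $H(t,\bx)$ is smooth, equivariant, and periodic in $x$ with a period $L\in2\pi\N$. To a control we associate the equation
\begin{equation}\label{eq:avg}
\partial_tV=\Delta V+c(t)\PP\D V+\PP\dive(H-V\otimes V).
\end{equation}
Since $\PP\D=\PP\dive\mathcal T$, the local theory of Section \ref{ss:NS} applies to it.

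\begin{prop}\label{prop:avg}
Let $(c,H)$ be a control on $[0,\Theta]$. Let $\mathcal B\subset\X$ be a set of initial data whose solutions $V$ of \eqref{eq:avg} exist and are uniformly bounded on $[0,\Theta]$. For every $\delta>0$ there is a smooth equivariant force, $L$-periodic in $x$ and vanishing near $t=0$ and $t=\Theta$, for which the solutions $u$ of \eqref{eq:NS} with data in $\mathcal B$ exist and are uniformly bounded on $[0,\Theta]$, and satisfy $\|u(\Theta)-V(\Theta)\|\le\delta$.
\end{prop}

\begin{proof}
Let $N$ be a large integer. All constants below are independent of $N$ and of the initial datum.

\emph{Oscillating sources.} Let $J$ be a smooth Fourier cutoff at scale $N$, supported in the ball of radius $N/2$ and equal to one on the ball of radius $N/4$. Fix $K\in\Z^3\setminus\{0\}$ and $\omega\in\R$, and put $\phi=NK\cdot\bx-\omega N^2t$. For a bounded tensor $b$, the spectrum of $e^{i\phi}Jb$ lies in an annulus with radii comparable to $N$. On such fields $e^{s\Delta}\PP\dive$ acts through a kernel $N^4\tilde k(N^2s,N\bx)$ with
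\[
\int(1+|\bx|)(|\tilde k|+|\nabla\tilde k|)(s,\bx)\,d\bx\le Ce^{-s/C}.
\]
Therefore
\begin{equation}\label{eq:osc1}
\|\K(e^{i\phi}Jb)(t)\|+N^{-1/2}[\K(e^{i\phi}Jb)(t)]\le CN^{-1}\sup_{s\le t}\|b(s)\|.
\end{equation}
Suppose now that $b$ is bounded in $C^2$ and vanishes near $t=0$, and extend it by zero to $t<0$. Then $b-Jb=O(N^{-2})$ and $Jb(t-s,\bx-\bx')=b(t,\bx)+O(s+|\bx'|+N^{-2})$. Integrating against the kernel gives
\begin{equation}\label{eq:osc2}
\K(e^{i\phi}b)=\frac{i\,e^{i\phi}P_K(bK)}{N(|K|^2-i\omega)}+O(N^{-2}).
\end{equation}

\emph{The waves.} We use four wave vectors $k$, with polarizations $A_k\perp k$:
\[
k=(1,\pm1,0),\ A_k=(1,\mp1,0)\qquad\text{and}\qquad k=(1,0,\pm1),\ A_k=(1,0,\mp1).
\]
Let $\alpha=\alpha_++\alpha_-$, and let $\varsigma=\pm1$ on the support of $\alpha_\pm$. Put $\omega_k=-2\varsigma$ for the first pair and $\omega_k=2\varsigma$ for the second. Define
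\[
U=(2N)^{1/2}\alpha\sum_kA_k\cos\phi_k,\qquad\phi_k=Nk\cdot\bx-\omega_kN^2t .
\]
This is a smooth $\X$-valued function of $t$. We choose the force
\[
f=\partial_tU-\Delta U+\dive(U\otimes U+H).
\]
Then $v=u-U$ solves $v=e^{t\Delta}u_0+\K(H-v\otimes v-U\otimes v-v\otimes U)$.

All derivatives of $V$ are bounded on the support of $\alpha$. By \eqref{eq:osc2}, the corrector $W:=-\K(U\otimes V+V\otimes U)$ is
\[
W=(2/N)^{1/2}\alpha\sum_k(k\cdot V)A_k\,\frac{\omega_k\cos\phi_k+2\sin\phi_k}{8}+O(N^{-3/2}).
\]
The phases $\phi_k\pm\phi_{k'}$ have nonzero wave vectors, except for $\phi_k-\phi_k$. Hence the non-oscillating part of $U\otimes W+W\otimes U$ is
\[
\frac{\alpha^2}{4}\sum_k\omega_k(k\cdot V)A_k\otimes A_k=-\varsigma\alpha^2\mathcal TV=-c\,\mathcal TV .
\]
So $Q:=U\otimes W+W\otimes U+c\,\mathcal TV$ is a finite sum of terms $e^{i\phi}b$ as in \eqref{eq:osc2}, plus $O(N^{-1})$. By \eqref{eq:oseen} and \eqref{eq:osc1}, we get $\|\K Q\|+[\K Q]\le CN^{-1/2}$.

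\emph{The error.} The field $w=v-V-W$ satisfies
\[
w=-\K(U\otimes w+w\otimes U)-\K(v\otimes v-V\otimes V)-\K Q .
\]
For $\Lambda\ge1$ and $0<\vartheta\le1$, let $|w|_\circ=\sup_te^{-\Lambda t}(\|w(t)\|+\vartheta[w(t)])$. The supremum is taken over a compact initial interval on which $v$ exists and $\|w\|\le1$, and it is finite. By \eqref{eq:oseen},
\[
|\K F|_\circ\le C\Lambda^{-1/4}\sup_te^{-\Lambda t}\|F(t)\|.
\]
We apply this to $v\otimes v-V\otimes V$, whose norm is at most $C(\|w\|+N^{-1/2})$. We also apply it to $U\otimes(w-Jw)$, whose norm is at most $C[w]$ because $\|w-Jw\|\le CN^{-1/2}[w]$. For $U\otimes Jw$ we use \eqref{eq:osc1}. Altogether,
\[
|w|_\circ\le C\big(N^{-1/2}+\vartheta+\vartheta^{-1}\Lambda^{-1/4}\big)|w|_\circ+CN^{-1/2},
\]
with $C$ independent of $\vartheta$ and $\Lambda$. Choose $\vartheta$ small, then $\Lambda$ large, and then $N$ large. We obtain $\|w(t)\|\le Ce^{\Lambda\Theta}N^{-1/2}<1$. By continuation, $v$ exists on $[0,\Theta]$ and $v-V=O(N^{-1/2})$. Since $U(\Theta)=0$, the proposition follows.
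\end{proof}

\subsection{The two patterns}
The signals are carried by the fields $e_\pm$ below, and they interact through $e_0$:
\[
e_\pm=(\mp\sqrt2\cos y\cos z,\ \sin y\cos z,\ -\cos y\sin z),\qquad e_0=(\cos2y-\cos2z,\,0,\,0).
\]
The fields $e_\pm$ are orthonormal for the mean $\langle\cdot\rangle$. They span the $x$-independent elements of $\X$ with $|m|=|n|=1$. Direct computation gives
\begin{equation}\label{eq:modes}
\begin{gathered}
\Delta e_\pm=-2e_\pm,\qquad\D e_\pm=\pm\sqrt2\,e_\pm,\qquad\Delta e_0=-4e_0,\qquad\PP\D e_0=0,\\
\PP\dive(e_+\otimes e_+)=-\tfrac1{\sqrt2}\,e_0,\qquad\big\langle(e_+\otimes e_0+e_0\otimes e_+):\nabla e_-\big\rangle=\tfrac1{\sqrt2}.
\end{gathered}
\end{equation}
Thus $c=\pm\sqrt2$ makes $e_\pm$ neutral and damps $e_\mp$.

We will modulate these patterns in the slow variable $r=\eps x$. From now on, means such as $\langle w\cdot e_\pm\rangle$ are regarded as functions of $r$. We write $G_a=e^{a\partial_r^2}$ for the heat semigroup in $r$.

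\begin{lemma}\label{lem:lin}
For $\tau>0$ and $|\sigma|\le3\tau/2$, there is a decomposition
\[
\exp(\tau\Delta+\sigma\PP\D)=e^{-2\tau+\sqrt2\sigma}R_++e^{-2\tau-\sqrt2\sigma}R_-+R_0
\]
into Fourier multipliers on $\X$, with $R_\pm$ supported on the modes $|m|=|n|=1$, such that the following hold.
\begin{enumerate}
\item In the operator norm, $R_\pm$ and $R_\pm\PP\dive$ are uniformly bounded, and
\[
\|R_0\|\le Ce^{-\tau/10},\qquad\|R_0\PP\dive\|\le C(1+\tau^{-1/2})e^{-\tau/10}.
\]
\item If $\eps\to0$, $\eps^2\tau\to2a/3>0$ and $\sigma/\tau\to\pm\sqrt2$, then for the corresponding sign
\begin{align*}
R_\pm w&=G_a\langle w\cdot e_\pm\rangle\,e_\pm+o(1)\|w\|,\\
R_\pm\PP\dive F&=-G_a\langle F:\nabla e_\pm\rangle\,e_\pm+o(1)\|F\|.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For each $(m,n)$, we bound the $L^1$ norm of the kernel of a multiplier $\mathfrak m(\xi)$ by Carlson's inequality, that is, by $C\|\mathfrak m\|_{L^2}^{1/2}\|\mathfrak m'\|_{L^2}^{1/2}$. The symbol of $\D$ is $iM$, where
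\[
Mv=(0,n,m)\times v+\xi\operatorname{diag}(0,-1,1)v .
\]
On $K^\perp$, the antisymmetric part of $P_KM$ is $2mn/|K|$ times a rotation by a right angle. The symbol of $\exp(\tau\Delta+\sigma\PP\D)$ therefore has norm at most
\[
\exp(-\tau|K|^2+3\tau|mn|/|K|).
\]
By Duhamel's formula, its $\xi$-derivative obeys the same bound up to a factor $C(1+\tau|K|)$. The exponent is at most $-\tau|K|^2/9$, unless $|m|=|n|=1$ and $|\xi|<1/2$.

Let $|m|=|n|=1$ and $|\xi|\le1$. On $K^\perp$, the map $P_KM$ has trace zero and determinant $(4-\xi^4)/|K|^2=2-\xi^2$. So $iP_KM$ has the simple eigenvalues $\pm\sqrt{2-\xi^2}$, with smooth spectral projections $\Pi_\pm(K)$. Take an even smooth cutoff $\chi$, equal to one on $[-1/2,1/2]$ and supported in $[-1,1]$. Define $R_\pm$ by the symbol
\[
\chi(\xi)\exp\Big(-\tau\xi^2\pm\sigma\big(\sqrt{2-\xi^2}-\sqrt2\big)\Big)\Pi_\pm(K).
\]
Here the exponent is at most $-\tau\xi^2/3$, and its derivative is $O(\tau|\xi|)$. This gives the uniform bounds on $R_\pm$ and $R_\pm\PP\dive$. For $\tau\ge1$, the bounds on $R_0$ follow by summing the estimates of the previous paragraph over $(m,n)$. For $\tau\le1$ they follow from \eqref{eq:oseen} and the Duhamel series in powers of $\sigma\PP\D$.

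In (2), the symbol of $R_\pm$ evaluated at $\xi=\eps\zeta$ converges in $H^1(d\zeta)$ to $e^{-a\zeta^2}\Pi_\pm(0,m,n)$. Hence the rescaled kernels converge in $L^1$. At $\xi=0$ the projections are orthogonal, and on equivariant fields their sum over $(m,n)$ is the projection onto $e_\pm$. The same argument applies to $R_\pm\PP\dive$, after an integration by parts in $(y,z)$.
\end{proof}

\section{Computing with slowly varying amplitudes}\label{s:net}

\begin{defi}
A \emph{layer} is a map of $C_b(\R)$ of the form
\[
\NN(A)=G_{a'}\big(\kappa(G_aA)^3+g\,G_aA+b\big),
\]
where $a,a',\kappa>0$ and the functions $g(r)$, $b(r)$ are smooth and $1$-periodic. A \emph{network} is a finite composition of layers.
\end{defi}

A layer is Lipschitz on bounded sets, and it maps them to sets that are bounded in $C^1$.

\subsection{Realizing a layer}
We let $\eps\to0$ with $1/\eps\in2\pi\N$, and we set $\eta=\eps^7$.

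\begin{prop}\label{prop:layer}
Fix a layer $\NN$ and a sign $\pm$. For small $\eps$ there is a control, with period $1/\eps$ in $x$, such that the solution of \eqref{eq:avg} with initial datum $\eta^3w$ exists on the whole interval, is $O(\eta)$, and has the final value
\[
\eta^3\Big(\NN\big(\langle w\cdot e_\pm\rangle\big)\,e_\mp+o(1)\Big).
\]
This holds uniformly for $w$ in bounded subsets of $\X$.
\end{prop}

\begin{proof}
The reflection $x\mapsto-x$ exchanges $e_+$ and $e_-$, changes the sign of $\D$, and preserves the class of layers. It thus suffices to treat the upper sign.

\emph{The control.} Fix a smooth nondecreasing function $h$ that equals $0$ for $t\le1/3$ and $1$ for $t\ge2/3$. We work on $[-T,T']$, where $T=2a/(3\eps^2)$ and $T'=2a'/(3\eps^2)$. Put
\[
c(t)=\sqrt2(1+\gamma)h(t+T)^2h(-t)^2-\sqrt2\,h(t)^2h(T'-t)^2,
\]
\[
\theta_\pm(t)=\exp\int_0^t(-2\pm\sqrt2c).
\]
Let $\varrho>0$ be a constant to be fixed later. We choose $\gamma>0$ so that $\theta_+(-T)=\eta^2/\varrho$. Then $\gamma=O(\eps^2\log(1/\eps))$, so $|c|\le3/2$ for small $\eps$. The function $\theta_-$ is nonincreasing, and
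\begin{equation}\label{eq:theta}
\begin{aligned}
&\theta_+(t)\le C\theta_+(t')\quad\text{and}\quad\theta_-(t)\ge e^{2|t|}&&\text{for }t\le t'\le0,\\
&\theta_+(t)\le e^{-2t}\quad\text{and}\quad e^{-4}\le\theta_-(t)\le1&&\text{for }t\ge0 .
\end{aligned}
\end{equation}
With smooth $1$-periodic functions $\tilde g(r)$, $\tilde b(r)$, also to be fixed later, we take
\[
H=h'(t)(\eta^2H_2+\eta^3H_3),\qquad H_2=-\tfrac14\tilde g\,\nabla e_0,\qquad H_3=-\tfrac12\tilde b\,\nabla e_- .
\]
The linear propagator of \eqref{eq:avg} is
\begin{equation}\label{eq:S}
S(t,s)=\frac{\theta_+(t)}{\theta_+(s)}R_++\frac{\theta_-(t)}{\theta_-(s)}R_-+R_0,
\end{equation}
where the multipliers are those of Lemma \ref{lem:lin} with $\tau=t-s$ and $\sigma=\int_s^tc$. Write
\[
\I F(t)=\int_{-T}^tS(t,s)\PP\dive F(s)\,ds .
\]

\emph{Expansion to third order.} Split $\eta^3S(t,-T)w=v_0+v_1$, where $v_1=\varrho\eta\,\theta_+(t)R_+w$. The equation becomes $V=v_0+v_1+\I(H-V\otimes V)$. Define
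\[
v_2=\I(\eta^2h'H_2-v_1\otimes v_1),\qquad v_3=\I(\eta^3h'H_3-v_1\otimes v_2-v_2\otimes v_1).
\]
We use the norms $|v|=\sup_t\|v(t)\|$ and $|v|_*=\sup_t\|v(t)\|/\theta_+(\min(t,0))$. By \eqref{eq:theta} and \eqref{eq:S},
\[
|v|\le C|v|_*,\qquad|v\otimes v'|_*\le|v|_*|v'|,\qquad|\I F|_*\le C\eps^{-2}|F|_* ,
\]
and also $|v_0|_*+|v_1|_*\le C\eta$ and $|v_0|\le C\eta^3$. Since $\eps^{-2}\eta\to0$, the contraction principle gives a solution with $|V|_*\le C\eta$.

Put $d=V-v_1$. The equation gives $|d-v_0|_*\le C\eps^{-2}\eta^2$. Splitting $d=v_0+(d-v_0)$, we deduce $|d\otimes d|_*\le C\eps^{-4}\eta^4$. Next we use
\[
V\otimes V-v_1\otimes v_1=v_1\otimes d+d\otimes v_1+d\otimes d
\]
twice, and obtain successively
\[
|d-v_0-v_2|_*\le C\eps^{-4}\eta^3,\qquad|d-v_0-v_2-v_3|_*\le C\eps^{-6}\eta^4=C\eps\eta^3 .
\]

At time $T'$, both $v_0$ and $v_1$ are exponentially small in $\eps^{-2}$. The source of $v_2$ contains only modes with $m$ and $n$ even, so only $R_0$ acts on it. Since this source has size $O(\eta^2\theta_+^2)$, we get $|v_2|\le C\eta^2$, and $v_2(T')$ is exponentially small as well. Hence $V(T')=v_3(T')+o(\eta^3)$.

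\emph{The cubic term.} As $\eps\to0$, the functions $\theta_\pm$ converge locally uniformly to positive limits, which we denote by $\bar\theta_\pm$. Put $B=\varrho\,G_a\langle w\cdot e_+\rangle$. This function is bounded and Lipschitz in $r$, uniformly in $w$ and $\eps$. For each fixed $t$, Lemma \ref{lem:lin}(2) gives
\[
v_1(t)=\eta\big(\bar\theta_+(t)B\,e_++o(1)\big).
\]
For fixed $s<t$, the kernels of $S(t,s)\PP\dive$ converge in $L^1$, by the Duhamel series. These operators therefore commute, up to $o(1)$, with multiplication by a bounded Lipschitz function of $\eps x$. Using \eqref{eq:modes}, and the bound on $R_0\PP\dive$ for dominated convergence, we find
\[
v_2(t)=\eta^2\big((\rho_1(t)B^2+\rho_2(t)\tilde g)\,e_0+o(1)\big),
\]
where
\[
\rho_1(t)=\frac1{\sqrt2}\int_{-\infty}^te^{-4(t-s)}\bar\theta_+(s)^2\,ds,\qquad\rho_2(t)=\int_{-\infty}^te^{-4(t-s)}h'(s)\,ds .
\]

Let $\eta^3F$ be the source of $v_3$. It satisfies $\|F(s)\|\le C\theta_+(s)$, so the contributions of $R_+$ and $R_0$ to $v_3(T')$ are exponentially small. What remains is
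\[
\eta^3\,\theta_-(T')\int_{-T}^{T'}\theta_-(s)^{-1}R_-\PP\dive F(s)\,ds .
\]
The factor $\theta_-(T')$ is a positive constant independent of $\eps$. By \eqref{eq:theta}, the integrand is $O(e^{-2|s|})$. For fixed $s$, Lemma \ref{lem:lin}(2) and \eqref{eq:modes} give
\[
R_-\PP\dive F(s)=G_{a'}\Big(\tfrac1{\sqrt2}\bar\theta_+(s)\big(\rho_1(s)B^3+\rho_2(s)\tilde gB\big)+h'(s)\tilde b\Big)e_-+o(1).
\]
By dominated convergence,
\[
V(T')=\eta^3\big(G_{a'}(\kappa_1B^3+\kappa_2\tilde gB+\kappa_3\tilde b)\,e_-+o(1)\big).
\]
The constants $\kappa_i$ depend only on $h$. They are positive, being integrals of nonnegative functions that do not vanish identically. It remains to choose $\varrho=(\kappa/\kappa_1)^{1/3}$, $\tilde g=g/(\kappa_2\varrho)$ and $\tilde b=b/\kappa_3$.
\end{proof}

\subsection{Universality of networks}
Fix a smooth function $\beta:\R\to[0,1]$ supported in $(-1/4,1/4)$, with $\max\beta=1$ and $\int\beta\le\frac65\int\beta^2$. Write $\beta_j=\beta(\cdot-j)$.

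\begin{prop}\label{prop:net}
Let $F:\R^3\to\R$ be continuous, and let $R,\delta>0$. There is a network $\NN$ with an even number of layers such that, whenever $\|A\|\le R$,
\[
\Big\|\NN(A)-\sum_jF(A_{j-1},A_j,A_{j+1})\beta_j\Big\|\le\delta,\qquad\text{where }A_j=\frac{\int A\beta_j}{\int\beta^2}.
\]
\end{prop}

\begin{proof}
Let $Y,Y'\subset\R$ be nonempty discrete $1$-periodic sets. Consider a map $\Psi:\ell^\infty(Y)\to\ell^\infty(Y')$ that is bounded and uniformly continuous on bounded sets. Call it \emph{realizable} if, on every $C^1$-bounded set of functions, $A\mapsto\Psi(A|_Y)$ is a uniform limit of maps $A\mapsto\NN(A)|_{Y'}$ with $\NN$ a network. Since networks have $C^1$-bounded outputs, compositions of realizable maps are realizable. All operations below are performed $1$-periodically.

\emph{Pointwise operations.} As $a,a'\to0$, a layer tends to $A\mapsto\kappa A^3+gA+b$, uniformly on $C^1$-bounded sets. Letting $\kappa\to0$, we can apply a prescribed affine function to each entry. We can also cube some entries and keep the others. To do so, multiply the others by a small $\epsilon$, and apply $A\mapsto A^3+gA$ with $g=0$ at the first kind of entry and $g=1/\epsilon$ at the second.

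\emph{Sums over nearest points.} Let $k_a$ be the kernel of $G_a$. Take for $g$ a sum of narrow bumps of unit mass at the points of $Y$. A layer then approximates
\begin{equation}\label{eq:spread}
A\longmapsto\sum_{r\in Y}A(r)\,k_{a'}(\cdot-r)
\end{equation}
uniformly on $C^1$-bounded sets. Divide the value at $r'\in Y'$ by $k_{a'}(\operatorname{dist}(r',Y))$, and let $a'\to0$. This realizes the map that assigns to $r'$ the sum of the entries at the one or two points of $Y$ nearest to $r'$.

With these maps we can move the points of $Y$ in small steps, preserving their order. We can duplicate or delete an entry. We can also replace two consecutive entries by their sum, by bringing them close together and reading at their midpoint.

\emph{Polynomials.} Two consecutive entries are exchanged by
\[
(A,B)\to(-A,A,B,-B)\to(-A,A+B,-B)\to(-A,A+B,A+B,-B)\to(B,A).
\]
Start from a sequence $(A_j)\in\ell^\infty(\Z)$ and make three copies of each entry. Exchange the last copy of $A_j$ with the first copy of $A_{j+1}$. The $j$-th group is now $(A_{j-1},A_j,A_{j+1})$. Within a group we can form affine combinations and cubes. We can then form squares, since $6A^2=(A+1)^3-(A-1)^3-2$, and hence products. By the Weierstrass theorem, the map $(A_j)\mapsto(F(A_{j-1},A_j,A_{j+1}))$ of $\ell^\infty(\Z)$ is realizable.

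\emph{Reading and writing.} Put $g_{a'}=\sum_i\beta_i/k_{a'}(\cdot-i)$. On the support of $\beta_i$, the sum $\sum_{j\ne i}k_{a'}(\cdot-j)/k_{a'}(\cdot-i)$ tends uniformly to zero as $a'\to0$.

To read the data, use the layer with $g=g_{a'}/\int\beta^2$ and $b=0$. Take $a'$ small, and then $a$ and $\kappa$ small. Its value at $j\in\Z$ is as close as we wish to $A_j$, uniformly for $\|A\|\le R$. No regularity of $A$ is needed, since $G_a$ can be transferred to the test function.

To write the result, apply \eqref{eq:spread} with $Y=\Z$, and multiply by $g_{a'}$. For small $a'$, this approximates $\sum_jA(j)\beta_j$. Finally, we append a layer close to the identity if the number of layers is odd.
\end{proof}

\section{Computation in viscous fluid motion}\label{s:comp}

\subsection{Local maps and cellular automata}
Given $L$ and a compactly supported nonzero field $\psi$, we write
\[
\psi_j=\psi(x-jL,y,z),\qquad\lambda_j(u)=\frac{\int_\Omega u\cdot\psi_j}{\int_\Omega|\psi|^2}.
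\]
For a force with period $\Theta$, we denote by $\Phi$ the period map $u(0)\mapsto u(\Theta)$ of \eqref{eq:NS}.

\begin{theorem}\label{thm:local}
Let $F:\R^3\to\R$ be continuous, and let $R,\delta>0$. There exist a smooth force, with periods $\Theta$ in $t$ and $L$ in $x$, and a smooth nonzero field $\psi\in\X$ supported in $\{|x|\le L/4\}$, such that $|\lambda_j(u)|\le2\|u\|/\|\psi\|$ for all $u\in\X$ and the following holds. The solutions with initial data $\|u\|\le R\|\psi\|$ exist and are uniformly bounded on $[0,\Theta]$, and
\[
\Big\|\Phi(u)-\sum_jF\big(\lambda_{j-1}(u),\lambda_j(u),\lambda_{j+1}(u)\big)\psi_j\Big\|\le\delta\|\psi\|.
\]
\end{theorem}

\begin{proof}
Take $L=1/\eps$ and
\[
\psi=\tfrac12\eta^3\curl\big(\beta(\eps x)\curl e_+\big)=\eta^3\big(\beta(\eps x)e_++O(\eps)\big).
\]
Since $|e_+|^2=\cos^2y+\cos^2z$, we have $\|\psi\|=(\sqrt2+o(1))\eta^3$. Moreover
\[
\frac{\|\psi\|\int_\Omega|\psi|}{\int_\Omega|\psi|^2}\le\frac{6\sqrt2}{5}+o(1)<2,
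\]
which is the required bound on $\lambda_j$. Write $u=\eta^3w$, with $\|w\|\le2R$, and put $A=\langle w\cdot e_+\rangle$. Then $\|A\|\le2R$, and $\lambda_j(u)=A_j+O(\eps)$ in the notation of Proposition \ref{prop:net}.

Let $\NN$ be the network given by that proposition for $F$, $2R$ and $\delta/4$. It does not depend on $\eps$. Concatenate the controls that Proposition \ref{prop:layer} provides for its layers, with alternating signs starting from $+$. Layers are Lipschitz on bounded sets, and their number is even. By induction, the solution of \eqref{eq:avg} ends at $\eta^3(\NN(A)e_++o(1))$. For small $\eps$, this is within $\frac12\delta\|\psi\|$ of the desired field. Fix such an $\eps$, apply Proposition \ref{prop:avg} with tolerance $\frac12\delta\|\psi\|$, and extend the force periodically in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a continuous $F$ that is equal to $\Gamma_0(i_1,i_2,i_3)$ on the cube of side $1/2$ centered at each $(i_1,i_2,i_3)\in\Sigma^3$. Apply Theorem \ref{thm:local} with $R=q$ and tolerance $1/40$. If $\|u_0-u_s\|\le\|\psi\|/10$, then $|\lambda_j(u_0)-s_j|\le1/5$ for all $j$. Hence
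\[
\|\Phi(u_0)-u_{\Gamma(s)}\|\le\|\psi\|/40 .
\]
By the continuous dependence recalled in Section \ref{ss:NS}, there is $\delta>0$ such that perturbations of the force and the viscosity of size at most $2\delta$ change these solutions by at most $\|\psi\|/40$ over one period. The state at time $\Theta$ is then within $\|\psi\|/20$ of $u_{\Gamma(s)}$, and we can repeat the argument in every period. Finally, replace the force by an equivariant trigonometric polynomial with the same periods, at distance at most $\delta$.
\end{proof}

\subsection{Large random kicks}
A random sequence $s^0,s^1,\dots$ in $\Sigma^\Z$ has a \emph{fault} at $(j,n+1)$ if $s^{n+1}_j\ne\Gamma(s^n)_j$. We call it a \emph{$\rho$-perturbation} of $\Gamma$ if, for every $n$ and every finite $S\subset\Z$,
\[
\Pr\big(\text{there is a fault at }(j,n+1)\text{ for all }j\in S\ \big|\ s^0,\dots,s^n\big)\le\rho^{|S|}.
\]

\begin{theorem}\label{thm:noise}
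Let $\Gamma$ be a cellular automaton on $\Sigma=\{0,\dots,q-1\}$, and let $R_1>0$. Let $\mu$ be a probability measure on $\R$ with a density that is positive on $[-q,q]$, and put $p=\mu(\R\setminus[-\frac14,\frac14])$. There are a force and a field $\psi$ as in Theorem \ref{thm:local} with the following property.

Let $\zeta^1,\zeta^2,\dots$ be independent random fields in $\X$ with $\|\zeta^n\|\le R_1\|\psi\|$. Assume that for each $n$ the variables $\lambda_j(\zeta^n)$, $j\in\Z$, are independent with law $\mu$. Then the kicked flow
\[
u^0=u_s,\qquad u^{n+1}=\Phi(u^n)+\zeta^{n+1}
\]
is defined for all $n$. If $s^n_j$ is the element of $\Sigma$ nearest to $\lambda_j(u^n)$, then $(s^n)$ is a $4p^{1/3}$-perturbation of $\Gamma$.
\end{theorem}

\begin{proof}
Call a real number \emph{ambiguous} if its distance to $\{\frac12,\frac32,\dots,q-\frac32\}$ is less than $\gamma$. Let $\zeta$ have law $\mu$. For $m\in[-\frac15,q-\frac45]$ and $i\in\Sigma$, the probability that $m+\zeta$ rounds to $i$ has a positive lower bound. We can therefore fix $0<\gamma<1/4$ such that, for all these $m$ and $i$,
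\begin{equation}\label{eq:amb}
\Pr(m+\zeta\text{ is ambiguous}\mid m+\zeta\text{ rounds to }i)\le p .
\end{equation}
Choose a continuous $F:\R^3\to[0,q-1]$ that equals $\Gamma_0$ of the rounded arguments whenever none of them is ambiguous. Apply Theorem \ref{thm:local} with $R=q+R_1$ and $\delta=1/10$. By induction $\|u^n\|\le R\|\psi\|$, and $\lambda_j(\Phi(u^n))$ is within $1/5$ of the corresponding value of $F$.

A fault at $(j,n+1)$ thus has one of four causes: either $|\lambda_j(\zeta^{n+1})|>1/4$, or $\lambda_i(u^n)$ is ambiguous for some $i\in\{j-1,j,j+1\}$. There are no ambiguities at $n=0$. For $n\ge1$, condition on $\zeta^1,\dots,\zeta^{n-1}$ and on $s^n$, which together determine $s^0,\dots,s^n$. The distinct causes are then independent events, and by \eqref{eq:amb} each has probability at most $p$. There are $4^{|S|}$ ways of assigning a cause to every $j\in S$, and each assignment involves at least $|S|/3$ distinct causes. This gives the bound $(4p^{1/3})^{|S|}$.
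\end{proof}

G\'acs \cite{Ga1,Ga2} constructed automata that store information and compute in the presence of such faults; see \cite[Section 2.2]{MST} for this form of the noise condition. In particular, he obtained an automaton $\Gamma$, a rate $\rho>0$, a map $\pi:\Sigma\to\{0,1\}$ and two initial configurations, indexed by $i\in\{0,1\}$, with the following property. Every $\rho$-perturbation that starts at the $i$-th configuration satisfies $\Pr(\pi(s^n_j)=i)\ge2/3$ for all $j$ and $n$. By Theorem \ref{thm:noise}, if $4p^{1/3}\le\rho$ the kicked fluid remembers a bit forever, although every kick can turn any symbol into any other.

\subsection{Viscous flows computing $P/poly$}
Let $f$ be any smooth force with periods $\Theta$ in $t$ and $L$ in $x$. A \emph{$\delta$-orbit} is a sequence in $\X$ with $\|u^{n+1}-\Phi(u^n)\|\le\delta$. Fix compactly supported fields $\varphi_0,\varphi_1,\varphi\in\X$ and an arbitrary field $u_*\in\X$, the \emph{advice}. We encode a nonempty binary word $w=w_0\dots w_{|w|-1}$ as
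\[
u_w=u_*+\sum_{0\le j<|w|}\varphi_{w_j}(x-jL,y,z).
\]

\begin{defi}\label{def:decide}
These data \emph{decide a language $\mathcal L$ robustly in polynomial time} if there are $\delta,R>0$ and a polynomial $\mathsf p:\N\to\N\setminus\{0\}$ such that, for every $w$ and every $\delta$-orbit with $u^0=u_w$:
\begin{itemize}
\item[-] for $n<\mathsf p(|w|)$, the solution with initial datum $u^n$ exists and is bounded by $R$ on $[0,\Theta]$;
\item[-] the number $\int_\Omega u^{\mathsf p(|w|)}\cdot\varphi$ is at least $2/3$ if $w\in\mathcal L$, and at most $1/3$ otherwise.
\end{itemize}
If $u_*=0$, we say that $\mathcal L$ is decided \emph{without advice}.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
\emph{Lower bound.} A language in $P/poly$ is decided by Boolean circuits of polynomial size. Following Siegelmann's way of storing advice \cite{Sig}, write all these circuits one after another in the cells $j<0$. Write $w$ in the cells $0\le j<|w|$ with two symbols $1$ and $2$ reserved for the input, and leave the other cells blank. A fixed Turing machine finds the circuit for length $|w|$ and evaluates it in polynomial time. It is simulated by a cellular automaton that creates the head at the leftmost input cell. At the end, this automaton leaves cell $0$ permanently blank if $w$ is rejected, and permanently nonblank if $w$ is accepted.

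Apply Theorem \ref{thm:main} to this automaton. Let $u_*$ encode the cells $j<0$, and take $\varphi_0=\psi$, $\varphi_1=2\psi$, $\varphi=\psi/\int_\Omega|\psi|^2$ and $\delta=\|\psi\|/20$. Every $\delta$-orbit stays within $\|\psi\|/10$ of the exact computation, so the final reading is within $1/5$ of the symbol in cell $0$. The force does not depend on the language. For a language in $P$, use its own machine and $u_*=0$.

\emph{Upper bound.} Let $\mathcal B$ be the set of data whose solutions exist and are bounded by $R$ on $[0,\Theta]$. Then $\Phi(\mathcal B)$ is bounded in $C^1$. Put $\varpi(x)=(1+|x|)^{-1/2}$. The kernels in the integral equation have finite moments of order $1/2$, so Gronwall's inequality gives
\begin{equation}\label{eq:loc}
\|\varpi\,(\Phi(u)-\Phi(u'))\|\le C\|\varpi\,(u-u')\|\qquad\text{for }u,u'\in\mathcal B .
\end{equation}
Take a smooth partition of unity $\chi_j(x)=\chi(x-jL)$, with $\chi$ supported in $(-L,L)$. Every $u\in\X$ is the sum of the compactly supported pieces
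\[
u^{(j)}=\curl\big(\chi_j\curl(-\Delta)^{-1}u\big)=\chi_ju+\nabla\chi_j\times\curl(-\Delta)^{-1}u\ \in\ \X .
\]
On $\X$, the operator $\curl(-\Delta)^{-1}$ has an integrable kernel. It follows that the set $\{\Phi(u)^{(0)}:u\in\mathcal B\}$ is relatively compact. Choose a finite $\delta/4$-net $\mathcal A$ in it. By \eqref{eq:loc}, there is also an integer $l$ such that $\|\Phi(u)^{(0)}-\Phi(u')^{(0)}\|\le\delta/4$ whenever $u,u'\in\mathcal B$ agree on $\{|x|\le lL\}$.

For $s\in\mathcal A^\Z$, put $U_s=\sum_js_j(x-jL,y,z)$. Consider a word $s_{-l}\dots s_l$ that occurs in some $s$ with $U_s\in\mathcal B$. Fix one such $s$, and assign to the word an element of $\mathcal A$ within $\delta/4$ of $\Phi(U_s)^{(0)}$. Assign arbitrary values to the other words. This defines a cellular automaton $\Gamma$ of range $l$. Each piece is approximated within $\delta/2$, and at most two pieces overlap. Therefore
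\[
\|U_{\Gamma(s)}-\Phi(U_s)\|\le\delta\qquad\text{whenever }U_s\in\mathcal B .
\]
In the same way, we find $s^1\in\mathcal A^\Z$ with $\|U_{s^1}-\Phi(u_w)\|\le\delta$. Here $s^1_j$ is read from a table of bounded size, depending on $j$ but not on $w$, whose arguments are the letters or blanks of the input at a bounded distance from $j$. If $u_*=0$, one table serves for all $j$.

By induction and Definition \ref{def:decide}, the sequence $u_w,U_{s^1},U_{\Gamma(s^1)},\dots$ is a $\delta$-orbit up to time $\mathsf p(|w|)$. Its final reading decides whether $w\in\mathcal L$, and it depends on a bounded number of symbols. These are computed in polynomial time from the $s^1_j$ with $|j|\le C\,\mathsf p(|w|)$. The tables for these positions form an advice string of polynomial length, so $\mathcal L\in P/poly$. If $u_*=0$, no advice is needed and $\mathcal L\in P$.
\end{proof}

\subsection{Variations of the model}
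Our solutions extend by reflection to $\R^3$, but the walls matter for robustness. Without them, an arbitrarily small constant force would accelerate the fluid indefinitely. The infinite length of the duct provides the unbounded memory, and the energy per unit length remains bounded.

The force we use is large and highly oscillatory, and between the times $n\Theta$ the waves $U$ are much larger than the signals. We have made no attempt to estimate the constants, and the construction says nothing about blow-up. Theorem \ref{thm:cap} answers the questions of \cite{Ca} on advice and capacity for robust, periodically driven viscous flows. It does not bound the capacity of stationary Euler flows. We do not know whether Theorem \ref{thm:main} holds with no-slip walls, or with a time-independent force, in which case the fluid would have to supply its own clock.

\end{document}
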